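\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\mt}{\widetilde{m}}
\newcommand\qfor{\;\;\text{for }}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Iterating the minimum modulus]{Iterating the minimum modulus: an elementary proof for functions of order half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a transcendental entire function of order at most $1/2$, minimal type, Nicks, Rippon and Stallard showed that the minimum modulus has an orbit tending to infinity if the maximum modulus grows regularly enough. Their argument depends on an estimate of Beurling for subharmonic functions. We give a short, self-contained proof, with the same constants, in which potential theory is replaced by Cauchy's estimates and the maximum principle for one rational function.
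\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $f$ be a transcendental entire function and, for $r\ge 0$, write
\[
M(r)=M(r,f)=\max_{|z|=r}|f(z)|\quad\text{and}\quad m(r)=m(r,f)=\min_{|z|=r}|f(z)|.
\]
The function $m$ maps $[0,\infty)$ continuously into itself, and we denote its iterates by $m^n$, $n\in\N$. Our subject is the following property, which some functions $f$ have and others lack:
\begin{equation}\label{prop}
m^n(r)\to\infty\;\text{ as } n\to\infty,\quad\text{for some } r>0.
\end{equation}

Interest in \eqref{prop} comes from the \emph{escaping set} $I(f)$, which consists of the points whose orbits under $f$ tend to infinity. Eremenko \cite{E} conjectured that $I(f)$ has no bounded components. This is false in general, as Mart\'i-Pete, Rempe and Waterman \cite{MRW} have shown. However, if $f$ is real, has finite order and only real zeros, and satisfies \eqref{prop}, then $I(f)$ is connected \cite{NRS1}.

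Osborne, Rippon and Stallard \cite[Theorem~1.1]{ORS} established \eqref{prop} for functions of order less than $1/2$. At order $1/2$, minimal type, the property can fail \cite[Examples~1.3 and~1.4]{NRS2}, but Nicks, Rippon and Stallard obtained the following sufficient condition \cite[Theorem~1.2]{NRS2}.

\begin{theorem}\label{main}
Let $f$ be a transcendental entire function and let $r_0>0$. Assume that to each $r>r_0$ there corresponds $s\in(0,r)$ with
\begin{equation}\label{crit}
M(s)\ge r^2\quad\text{and}\quad \frac{\log M(r)}{r^{1/2}}\le\frac14\,\frac{\log M(s)}{s^{1/2}}.
\end{equation}
Then $f$ has property \eqref{prop}.
\end{theorem}

{\it Remark}\quad The statement in \cite{NRS2} also assumes that $f$ has order at most $1/2$, minimal type. It is noted there that this assumption is redundant, and we do not use it.

The proof in \cite{NRS2} is a brief deduction from two quoted results. One is a criterion from \cite{ORS} for a continuous function to have an escaping orbit. The other, which carries the analytic difficulty, is an estimate of Beurling \cite[page~95]{Beu} for subharmonic functions. The case required also follows from the Milloux--Schmidt inequality (see \cite{HKN}), whose usual proof uses a radial projection of the Riesz measure and the harmonic measure of a slit disc.

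Here we avoid this theory by replacing $f$ with a Taylor polynomial whose degree is about $\frac12\log M(r)$. The zeros of a polynomial can be moved onto a ray simply by factorising it, and the resulting polynomial can be estimated by comparison with a power of a fixed quadratic. We then contradict \eqref{crit} by means of the numerical inequality $e<2\sqrt2$.

The individual devices are classical. Moving zeros onto a ray is standard in the study of the minimum modulus; see \cite[Chapter~3]{Boas}. Our comparison of polynomials is modelled on the proof of the Bernstein--Walsh inequality \cite{Walsh}. An earlier elementary approach to Wiman's theorem on the minimum modulus, based on series and products, is due to F.~Wiener and is described in \cite{BK}. The estimate that we obtain is weaker than the Milloux--Schmidt inequality, so what we offer is its proof by truncation, which we have not seen elsewhere, and the fact that this is accurate enough for Theorem~\ref{main}. The passage from such an estimate to the theorem follows \cite{NRS2} and \cite{ORS}.

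The whole argument, including the part of the criterion from \cite{ORS} that we need, is given in Section~\ref{proof}.

\section{Proof of Theorem~\ref{main}}\label{proof}

We begin with the estimate that takes the place of Beurling's.

\begin{lemma}\label{key}
Let $f$ be entire and let $n\in\N$. If $M(1)\le e^{2n}$ and $m(t)\le 1$ for $0\le t\le 1$, then
\[
M(s)\le 4\exp\left(\sqrt2\,e\,n\,s^{1/2}\right),\qfor 0<s\le e^{-2}.
\]
\end{lemma}

\begin{proof}
Write $f(z)=\sum_{k\ge0}a_kz^k$ and $p(z)=\sum_{k<n}a_kz^k$. Cauchy's estimates give $|a_k|\le e^{2n}$. Summing geometric series, we find that on the circle $|z|=t$,
\begin{equation}\label{tail}
|f(z)-p(z)|\le\frac{(e^2t)^n}{1-t}\;\text{ if } t<1,
\quad\text{and}\quad
|p(z)|\le\frac{(e^2t)^n}{t-1}\;\text{ if } t>1.
\end{equation}
Since $m(t,f)\le1$ for $t<1$, it follows that
\begin{equation}\label{minp}
|1-t|\,m(t,p)\le 1+(e^2t)^n,\qfor t\ge0.
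\end{equation}

Next, factorise $p(z)=c\prod_j(z-z_j)$, with $c=0$ if $p\equiv0$, and put
\[
q(z)=|c|\,(1-z)\prod_j\left(|z_j|-z\right).
\]
This polynomial has degree at most $n$. The inequalities $\bigl||z_j|-|z|\bigr|\le|z-z_j|\le|z_j|+|z|$, together with \eqref{minp}, give
\begin{equation}\label{q}
|q(t)|\le 1+(e^2t)^n\quad\text{and}\quad M(t,p)\le q(-t),\qfor t\ge0.
\end{equation}

Now consider the rational function
\[
g(w)=\frac{q(w^2/e^2)}{(1-i\sqrt2\,w-w^2)^n}.
\]
It is finite at $\infty$, and its only possible poles, $(\pm1-i)/\sqrt2$, lie in the lower half-plane. For real $w$, we have by \eqref{q} that
\[
|g(w)|\le\frac{1+w^{2n}}{(1+w^4)^{n/2}}\le 2.
\]
By the maximum principle, $|g|\le2$ throughout the upper half-plane. Taking $w=iy$, where $y=es^{1/2}$, we obtain
\[
M(s,p)\le q(-s)\le 2\left(1+\sqrt2\,y+y^2\right)^n\le 2\exp\left(\sqrt2\,ny\right).
\]
Finally, $M(s,f)\le M(s,p)+2$ for $s\le e^{-2}$, by \eqref{tail}, and the lemma follows.
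\end{proof}

Orbits of $m$ are found by using its running maximum
\[
\mt(r)=\max_{0\le t\le r}m(t),
\]
which is also continuous. The next lemma and its proof are due to Osborne, Rippon and Stallard \cite[Section~2]{ORS}.

\begin{lemma}\label{orbit}
If $R>0$ and $\mt(r)>r$ for all $r\ge R$, then \eqref{prop} holds.
\end{lemma}

\begin{proof}
Put $R_0=R$ and $R_{k+1}=\mt(R_k)$, for $k\ge0$. This sequence is strictly increasing, and it tends to $\infty$ because $\mt$ has no fixed point in $[R,\infty)$. Let $J_k=[R_k,R_{k+1}]$. Since $m\le R_{k+1}$ on $[0,R_k]$, the maximum value $R_{k+2}$ of $m$ on $[0,R_{k+1}]$ is attained in $J_k$. Also $m(R_k)\le R_{k+1}$, so $m(J_k)\supset J_{k+1}$ by the intermediate value theorem. Hence the nested compact sets
\[
\{r\in J_0: m^k(r)\in J_k\text{ for } 1\le k\le N\},\quad N\in\N,
\]
are non-empty. A point $r$ common to all of them satisfies $m^k(r)\ge R_k\to\infty$.
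\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{orbit}, it is enough to show that $\mt(r)>r$ whenever $r>\max\{r_0,2^{100}\}$. Suppose that $\mt(r)\le r$ for one such $r$. Choose $s\in(0,r)$ as in \eqref{crit} and put $L=\log M(s)$, so that
\begin{equation}\label{L}
2\log r\le L\le\log M(r)\quad\text{and}\quad (s/r)^{1/2}\log M(r)\le L/4.
\end{equation}
In particular, $s/r\le1/16<e^{-2}$.

Let $n=\lfloor\frac12\log M(r)\rfloor$. Then $n\ge1$ and $M(r)/r\le e^{2n+2}/r\le e^{2n}$. Thus Lemma~\ref{key} applies to the function $f(rz)/r$ at radius $s/r$, and with \eqref{L} it gives
\[
L\le\log4+\log r+\frac{e}{\sqrt2}\left(\frac sr\right)^{1/2}\log M(r)
\le\log 4+\left(\frac12+\frac{e}{4\sqrt2}\right)L.
\]
Since $e/(4\sqrt2)<0.49$, we deduce that $L\le100\log4$. Therefore $r^2\le M(s)\le4^{100}$, contrary to the choice of $r$.
\end{proof}

{\it Remarks }\;1. The choice of quadratic in the definition of $g$ matters. The more obvious choice $(1-iw)^2$ gives Lemma~\ref{key} with $2$ in place of $\sqrt2$, which is too weak for the last step above.

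2. Lemma~\ref{key} also yields Wiman's theorem that $m$ is unbounded if $f$ is non-constant and has order at most $1/2$, minimal type. Indeed, suppose that $m\le A$ on $[0,\infty)$, where $A>0$. Apply the lemma to $f(rz)/A$ with the least admissible $n$, which is $o(r^{1/2})$ as $r\to\infty$. In the limit we get $M(s)\le4A$ for each fixed $s$, so $f$ is constant.

\end{document}
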